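\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title{\bf Szeg\H{o}'s theorem for hermitian functionals which change sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We study the growth of the Toeplitz determinants $D_n$ of hermitian functionals on the unit circle which are not positive. The method combines
polynomial modifications of growing degree with a bound for the inverses of indefinite Toeplitz matrices.

The main result determines when Szeg\H{o}'s theorem survives for a signed measure with density $w$. The formula
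$\limsup|D_n|^{1/n}=\exp\int\log|w|$ holds, with no other hypothesis, if the measure changes sign finitely many times. It holds for all the measures
with $\log|w|\in L^p$ whose sign changes lie in a set of upper box dimension at most $d$ if and only if $d<(p-1)/(2p-1)$. For weights with values
$\pm1$ the critical dimension is $1/2$.

As applications we obtain Szeg\H{o}'s theorem for every hermitian functional which has a positive polynomial modification, and a version of
Rakhmanov's theorem: for finitely many sign changes in general position, the Schur parameters have a limit distribution which depends only on the
points where the sign changes.

\end{abstract}

\noindent{\it (2020) AMS Mathematics Subject Classification}: 42C05, 47B35, 15B05.

\section{Introduction}

The asymptotic theory of orthogonal polynomials on the unit circle rests on two theorems about a positive measure with density $w$ (see \cite{Si}).
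Szeg\H{o}'s theorem says that the Toeplitz determinants satisfy $D_n^{1/n}\to\exp\int\log w$. Rakhmanov's theorem says that the Schur parameters
tend to zero if $w>0$ almost everywhere. The algebraic theory needs only a hermitian functional, and simple operations such as multiplication or
division by a Laurent polynomial lead out of the positive case. Cantero, Moral and Vel\'azquez \cite{CMV} described these operations by a difference
equation, which decides step by step whether the determinants vanish. They also found the asymptotics for the inverse modifications of degree one of
the Lebesgue measure. Our purpose is to find out what remains of the two classical theorems when the sign is allowed to change.

Two situations are well understood. If only finitely many Schur parameters lie outside the unit disk, there is a Szeg\H{o} theorem, for which we
refer to Derevyagin and Simanek \cite{DS} and the earlier work of Sakhnovich quoted there. Such functionals have a density of constant sign. If the
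weight is smooth apart from finitely many Fisher--Hartwig singularities, Deift, Its and Krasovsky \cite{DIK1,DIK2} obtain asymptotics much finer
than ours, and these cover sign changes. Their Riemann--Hilbert analysis uses the precise form of the weight. For a general real weight the
distribution of the eigenvalues is classical, but it gives no lower bound for $|D_n|$, because the logarithm is singular inside the range of the
weight. The delicacy of this point is discussed in \cite{BGS}. On the real line, non-positive weights have been studied in connection with zeros and
Pad\'e approximants, see for instance \cite{St,BKT,De}.

One cannot ask for a limit. For $w=\cos r\theta$, the determinant of order $n+1$ vanishes unless $2r$ divides $n+1$. The statement to be examined is
therefore
\begin{equation}\label{SZ}
\limsup_{n\to\infty}|D_n|^{1/n}=\exp\int_0^{2\pi}\log|w(e^{i\theta})|\,\frac{d\theta}{2\pi},
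\end{equation}
together with the size of the gaps in a subsequence which attains it. For a real measure, with arbitrary singular part, we find three regimes
(Theorem \ref{MAIN}):
\begin{itemize}
\item Finitely many sign changes: (\ref{SZ}) always holds, with bounded gaps.
\item Subcritical sign changes: (\ref{SZ}) holds, with gaps $O(\sqrt n)$, if $\log|w|\in L^p$ and the sign changes lie in a closed set of upper box
dimension less than $(p-1)/(2p-1)$.
\item Critical sign changes: for every $1\le p\le\infty$, at dimension $(p-1)/(2p-1)$ it can happen that $\log|w|\in L^p$ and $|D_n|^{1/n}\to0$.
\end{itemize}
As far as we know, the first statement is already new.

It is an old device to restore positivity by multiplying by a polynomial with the right signs. Here it shows that a Toeplitz matrix has few small
eigenvalues. This is not enough, since a single eigenvalue can annihilate the determinant. The main step is to prove that a few small eigenvalues
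cannot stay extremely small for many consecutive orders of the matrix.

After fixing the notation below, we prove this fact in Section \ref{SE}. Section \ref{SM} contains the theorem for signed measures and the examples
at the critical dimension. Section \ref{AP} turns to the inverse problem of \cite{CMV}, and gives the growth of the determinants for all its
solutions, as well as the analogue of Rakhmanov's theorem.

We write $\T$ and $\D$ for the unit circle and the open unit disk, $m$ for the normalized Lebesgue measure on $\T$, and $\PP_n$ for the polynomials
of degree at most $n$. A polynomial is identified with its vector of coefficients, whose $\ell^2$ and $\ell^1$ norms are $\|q\|$ and $\|q\|_1$.
The maximum on $\T$ is $\|q\|_\infty$. We set $f_*(z)=\overline{f(1/\bar z)}$, and $q^*=z^nq_*$ when $q$ is regarded as an element of $\PP_n$.
Singular values of matrices are ordered as $s_1\ge s_2\ge\cdots$.

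A linear functional $v$ on the Laurent polynomials is hermitian if $v[f_*]=\overline{v[f]}$. A finite real measure on $\T$ is regarded as such a
functional. We put
$$
c_j=v[z^{-j}],\qquad T_n=T_n(v)=(c_{i-j})_{i,j=0}^n,\qquad D_n=D_n(v)=\det T_n,
$$
so that $T_n$ is the matrix of the form $v[q_*q]$ on $\PP_n$. If $D_{n-1}\ne0$, there is a unique monic $\psi_n$ of degree $n$ which is
$v$-orthogonal to $\PP_{n-1}$, and $b_n=\psi_n(0)$ is the $n$-th Schur parameter. The Desnanot--Jacobi identity gives
\begin{equation}\label{DJ}
D_nD_{n-2}=(1-|b_n|^2)D_{n-1}^2.
\end{equation}
The functional is quasi-definite if no $D_n$ vanishes. A hermitian Laurent polynomial of degree $r\ge1$ is $L=L_*=z^{-r}A$ with $A$ a polynomial of
degree $2r$, and $vL[f]=v[Lf]$.

For a function $f$ on $\T$ let $G(f)=\exp\int\log|f|\,dm$. For a measure $dv=w\,dm+dv_s$, with $v_s$ singular, let $G(v)=G(w)$. If $u$ is a positive
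measure with infinite support, we denote its monic orthogonal polynomials by $\varphi_n$, and put $a_n=\varphi_n(0)$, $e_n=\int|\varphi_n|^2du$. Then
$$
\varphi_n=z\varphi_{n-1}+a_n\varphi_{n-1}^*,\qquad e_n=(1-|a_n|^2)e_{n-1},\qquad D_n(u)=e_0\cdots e_n,
$$
and $e_n$ is the minimum of $\int|q|^2du$ over the monic $q$ of degree $n$. The classical theorem \cite[Chapter 2]{Si} states that $e_n$ decreases to
$G(u)$. Hence every positive measure satisfies
\begin{equation}\label{CL}
D_n(u)\ge G(u)^{n+1},\qquad \lim D_n(u)^{1/n}=G(u).
\end{equation}

\section{Small eigenvalues of hermitian Toeplitz matrices}\label{SE}

The kernels of consecutive singular Toeplitz matrices have a rigid structure, which goes back to Iohvidov \cite{Io}. In particular, a long run of
vanishing determinants forces a large kernel. We need a version of this for matrices which are only nearly singular. We begin with two elementary
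lemmas on polynomials.

\begin{lem}\label{MULT}
Let $1\le k\le N$ and $h\in\PP_k$ with $G(h)=1$. Then $\|h\|_1\le2^k$,
$$
\|hq\|\ge N^{-k}\|q\|\quad(q\in\PP_{N-k}),\qquad D_{N-k}(|h|^2m)\le(2N)^{3k^2}.
$$
\end{lem}

\begin{proof}
If $h=c\prod(z-t_i)$, then $\|h\|_1\le|c|\prod(1+|t_i|)$ and $G(h)=|c|\prod\max(1,|t_i|)$. This gives the first inequality, which is Mahler's.

The other two depend only on $|h|$ on $\T$. So we may assume that $h$ is monic of degree $k$ with all $|t_i|\le1$. Let $B$ be the matrix of
$q\mapsto hq$ on $\PP_{N-k}$, let $W$ consist of its first $k$ rows, and let $U$ consist of the remaining ones. Then $U=\prod(I-t_iS)$, where $S$ is a
nilpotent shift of order at most $N$. Thus $\det U=1$ and $\|U^{-1}\|\le N^k$, which proves the second inequality. Since $\|W\|\le2^k$,
$$
D_{N-k}(|h|^2m)=\det B^*B=\det\bigl(I_k+WU^{-1}(WU^{-1})^*\bigr)\le\bigl(1+(2N)^{2k}\bigr)^k,
$$
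and the third one follows.
\end{proof}

The second lemma is a crude form of Cartan's minimum modulus estimate.

\begin{lem}\label{MINMOD}
Let $f_1,\dots,f_s\in\PP_l$ be non null, with $sl\le N^2$ and $N\ge2$. There is $t\in\T$ such that $|f_i(t)|\ge(3N^2)^{-l}\|f_i\|_1$ for every $i$.
\end{lem}

\begin{proof}
A disk of radius $N^{-2}$ meets $\T$ in an arc of length at most $\pi N^{-2}$. Hence some $t\in\T$ is at distance at least $N^{-2}$ from every zero
$t'$ of every $f_i$. Then $1+|t'|\le2+|t-t'|\le3N^2|t-t'|$, and we multiply these inequalities over the zeros of $f_i$.
\end{proof}

For a polynomial $q$ and $i\in\Z$ we write $[q]_i=v[z^{-i}q]$. If $q\in\PP_n$, then
\begin{equation}\label{SYM}
T_nq=([q]_i)_{i=0}^n,\qquad [zq]_i=[q]_{i-1},\qquad [q^*]_i=\overline{[q]_{n-i}}.
\end{equation}
If $[q]_i$ is small on a long range of indices, the shifts of $q$ produce many small eigenvalues. The precise statement is the following.

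\begin{lem}\label{SHIFT}
Let $1\le k\le n\le N$ and $N\ge2$. If $T_n$ has at most $k$ eigenvalues in $(-\delta,\delta)$, then
$$
\max_{-k\le i\le n}|[q]_i|\ge\delta N^{-3k}\|q\|,\qquad q\in\PP_{n-k}.
$$
\end{lem}

\begin{proof}
Let $q\neq0$. The space $q\PP_k$ has dimension $k+1$, so it contains an element $hq$, with $G(h)=1$, orthogonal to the eigenvectors of those
eigenvalues. By Lemma \ref{MULT},
$$
\delta N^{-k}\|q\|\le\delta\|hq\|\le\|T_n(hq)\|\le2^k\sqrt{N+1}\max_{-k\le i\le n}|[q]_i|.
$$
Finally, $2^k\sqrt{N+1}\le N^{2k}$.
\end{proof}

We can now prove the result on which the rest of the paper depends. The cross multiplication in the proof is an approximate form of the usual
argument for the uniqueness of Pad\'e approximants. The constants have not been optimized.

\begin{thm}\label{INV}
Let $k\ge1$, $N\ge8k$ and $0<\delta\le1$. Let $v$ be a hermitian functional with $|c_j|\le1$ for $|j|\le N$. Suppose that each $T_n$,
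$N-7k\le n\le N$, has at most $k$ eigenvalues in $(-\delta,\delta)$. Then there is $n\in[N-6k,N]$ such that $T_n$ is invertible and
$$
\|T_n^{-1}\|\le\delta^{-9}N^{144k}.
$$
\end{thm}

\begin{proof}
We may set $c_j=0$ for $|j|>N$. Put $\rho=\delta^{1/k}N^{-16}$ and $n_0=N-6k\ge2k$. Assume that the conclusion fails. Then every $T_n$,
$n_0\le n\le N$, has an eigenvalue $\lambda_n$ with $|\lambda_n|\le\rho^{9k}$. By (\ref{SYM}), $T_n$ commutes with the antilinear involution
$q\mapsto q^*$ of $\PP_n$. So we can take an eigenvector $q_n$ with $q_n^*=q_n$ and $\|q_n\|=1$. Define
$$
R_n(z)=\sum_{i\ge0}[q_n]_{n+1+i}\,z^i .
$$
The coefficients of $q_n$ are bounded by $1$, and those of $R_n$ by $N$.

With $c(z)=\sum c_jz^j$, the product $cq_n$ equals $\lambda_nq_n+z^{n+1}R_n$ plus negative powers of $z$. Compare the terms of degree greater than $n$
in $q_{n+1}(cq_n)=q_n(cq_{n+1})$. We find that $z^{n+1}(R_nq_{n+1}-zR_{n+1}q_n)$ is the part of degree greater than $n$ of
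$(\lambda_{n+1}-\lambda_n)q_nq_{n+1}$. The coefficients of $q_nq_{n+1}$ are bounded by $1$, so
\begin{equation}\label{WR}
|R_nq_{n+1}-zR_{n+1}q_n|\le4\rho^{9k},\qquad |z|\le1/2,\quad n_0\le n<N.
\end{equation}

We claim that each of the $6k+2$ polynomials $q_{n_0},\dots,q_N,R_{n_0}$ has a coefficient of index less than $k$ and modulus at least $\rho^k$.
Suppose that this fails for $q_n$. Then its last $k$ coefficients are small too. Thus $q_n=z^kq+e$ with $q\in\PP_{n-2k}$,
$\|e\|_1\le2k\rho^k$ and $\|q\|\ge1/2$. It follows that
$$
|[q]_i|\le\rho^{9k}+2k\rho^k\le\delta N^{1-16k},\qquad -k\le i\le n-k,
$$
which contradicts Lemma \ref{SHIFT} for $T_{n-k}$. Suppose that the claim fails for $R_{n_0}$. Then $|[q_{n_0}]_i|\le\rho^k$ for $0\le i\le n_0+k$,
and by (\ref{SYM}) also for $-k\le i<0$. This contradicts Lemma \ref{SHIFT} for $T_{n_0+k}$.

For each $f$ among these polynomials, let $\tilde f$ be its part of degree less than $4k$. By the claim, $\tilde f(\rho t)$ has a coefficient of
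modulus at least $\rho^{2k}$. Since $4k(6k+2)\le N^2$, Lemma \ref{MINMOD} gives one point $z$, $|z|=\rho$, at which all of them satisfy
$|\tilde f(z)|\ge N^{-12k}\rho^{2k}\ge N^4\rho^{3k}$. Moreover $|f(z)-\tilde f(z)|\le2N\rho^{4k}$. Therefore
$$
|f(z)|\ge N^3\rho^{3k},\qquad f=q_{n_0},\dots,q_N,R_{n_0}.
$$

Put $g_n=R_n(z)/q_n(z)$. Using $|q_n(z)|\le2$, $|R_n(z)|\le2N$ and (\ref{WR}), we get
$$
|g_{n_0}|\ge\tfrac12N^3\rho^{3k},\qquad |g_N|\le\rho^{-3k},\qquad |g_n-zg_{n+1}|\le4N^{-6}\rho^{3k}.
$$
Iterating the last inequality $6k$ times gives $|g_{n_0}|\le\rho^{6k}|g_N|+24kN^{-6}\rho^{3k}\le2\rho^{3k}$. This contradicts the first one.
\end{proof}

\begin{rem}
The look-ahead Levinson algorithm of Chan and Hansen \cite{CH} is designed for Toeplitz matrices without many consecutive ill-conditioned sections.
Theorem \ref{INV} deduces a property of this kind from a count of small eigenvalues.
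\end{rem}

\section{Szeg\H{o}'s theorem for signed measures}\label{SM}

Recall that the upper box dimension of $Z\subset\T$ is the infimum of those $d$ for which $Z$ can be covered by $O(\epsilon^{-d})$ arcs of length
$\epsilon$ as $\epsilon\to0$.

\begin{defn}
A non empty closed set $Z\subset\T$ {\it carries the sign changes} of a finite real measure $v$ if the restriction of $v$ to each component of
$\T\setminus Z$ is either non-negative or non-positive. For $1\le p\le\infty$, we denote by $\cM(p,d)$ the class of finite real measures
$dv=w\,dm+dv_s$ such that $\log|w|\in L^p(m)$ and the sign changes are carried by a set of upper box dimension at most $d$. We set
$$
d_p=\frac{p-1}{2p-1},\qquad d_\infty=\frac12 .
$$
\end{defn}

The following is our main result.

\begin{thm}\label{MAIN}
\mbox{}
\begin{itemize}
\item[(i)] If a set of $s<\infty$ points carries the sign changes of $v$, then
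$$
\lim_{N\to\infty}\ \max_{N-12s\le n\le N}|D_n(v)|^{1/n}=G(v).
$$
\item[(ii)] If $v\in\cM(p,d)$ and $d<d_p$, then
$$
\lim_{N\to\infty}\ \max_{N-\sqrt N\le n\le N}|D_n(v)|^{1/n}=G(v).
$$
\item[(iii)] For each $1\le p\le\infty$ there is $v\in\cM(p,d_p)$ such that $|D_n(v)|^{1/n}\to0$. Its sign changes are carried by a set with a
single accumulation point. For $p=\infty$ we can take $dv=w\,dm$ with $w=\pm1$.
\end{itemize}
In particular, $(\ref{SZ})$ holds for all $v\in\cM(p,d)$ if and only if $d<d_p$.
\end{thm}

The upper bounds in (i) and (ii) are immediate. For hermitian matrices,
\begin{equation}\label{DOM}
-P\le T\le P\quad\Longrightarrow\quad|\det T|\le\det P,
\end{equation}
because $P^{-1/2}TP^{-1/2}$ is a contraction when $P>0$. Thus $|D_n(v)|\le D_n(|v|)$, and (\ref{CL}) gives $\limsup|D_n(v)|^{1/n}\le G(v)$ for every
real measure. The next three subsections prove the rest of the theorem.

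\subsection{Positive polynomial modifications}

The lower bounds come from comparing $v$ with a modification $vL$ which is positive on a subspace of small codimension.

\begin{prop}\label{COMP}
Let $v$ be a hermitian functional, $L$ a hermitian Laurent polynomial of degree $r$ with $G(L)=1$, and $u$ a positive measure. Let $k\ge2r$,
$N\ge8k$ and $H\ge1$. Suppose that $u(\T)\le H$, that $|c_j|\le H$ for $|j|\le N$, and that
$$
vL[q_*q]\ge\int|q|^2du\ge H^{-1}\|q\|^2,\qquad q\in V,
$$
where $V\subset\PP_N$ is a subspace of codimension at most $k-2r$. Then there is $n\in[N-6k,N]$ such that
$$
\|T_n(v)^{-1}\|\le(HN^k)^{C},\qquad |D_n(v)|\ge G(u)^{n+1}(HN^k)^{-Ck},
$$
with $C$ an absolute constant.
\end{prop}

\begin{proof}
For $N-7k\le n\le N$ choose a subspace $V_n\subset V\cap\PP_{n-2r}$ of dimension $\nu=n+1-k$. Define $B_1,B_2\colon V_n\to\PP_n$ by $B_1q=z^rq$ and
$B_2q=Aq$. The form $vL[q_*q]$ on $V_n$ is represented by
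$$
M=B_1^*\,T_n(v)\,B_2 .
$$
Here $M\ge H^{-1}I$, the map $B_1$ is an isometry, and $\|B_2\|\le2^k$ by Lemma \ref{MULT}. Hence $s_\nu(T_n(v))\ge2^{-k}H^{-1}$. So Theorem
\ref{INV} applies to $v/H$ with $\delta=2^{-k}H^{-2}$, and provides an $n$ which satisfies the first inequality.

Fix this $n$ and assume $G(u)>0$, since otherwise there is nothing more to prove. Horn's inequality for the singular values of a product
\cite[Section 3.3]{HJ} gives
$$
\det M\le(\det B_2^*B_2)^{1/2}\prod_{j\le\nu}s_j(T_n(v))\le(\det B_2^*B_2)^{1/2}\,|D_n(v)|\,\|T_n(v)^{-1}\|^k .
$$
It remains to estimate the two auxiliary determinants. If $P>0$ and $P'$ is its compression to a subspace of codimension $l$, the interlacing of the
eigenvalues gives
$$
\|P\|^{-l}\det P\le\det P'\le\|P^{-1}\|^l\det P .
$$
We use this for $V_n\subset\PP_{n-2r}$, where $l\le k$. First take $P=T_{n-2r}(u)$, for which $M\ge P'$ and $\|P\|\le NH$. By (\ref{CL}) and
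$G(u)\le u(\T)\le H$,
$$
\det M\ge(NH)^{-k}G(u)^{n+1-2r}\ge(NH^2)^{-k}G(u)^{n+1}.
$$
Next take $P=T_{n-2r}(|A|^2m)$, for which $P'=B_2^*B_2$. Lemma \ref{MULT} gives $\|P^{-1}\|\le N^{2k}$ and $\det P\le(2N)^{3k^2}$. Thus
$\det B_2^*B_2\le N^{8k^2}$, and the second inequality follows.
\end{proof}

When one $L$ serves for all $N$, the proposition takes a simpler form.

\begin{cor}\label{FIX}
Let $v$ be a hermitian functional whose moments grow at most polynomially. Let $L$ be a hermitian Laurent polynomial of degree $r$ with $G(L)=1$,
and suppose that $u=vL$ is a positive measure with $G(u)>0$. Then, for each large $N$, there is $n\in[N-12r,N]$ such that
$$
\|T_n(v)^{-1}\|\le e^{o(N)},\qquad |D_n(v)|\ge G(u)^ne^{-o(N)}.
$$
\end{cor}

\begin{proof}
Since $e_n$ decreases to $G(u)>0$, we have $a_n\to0$. Hence $\|\varphi_n\|\le\prod_{j\le n}(1+|a_j|)=e^{o(n)}$, and
$$
\|T_N(u)^{-1}\|\le\operatorname{tr}T_N(u)^{-1}=\sum_{n\le N}\|\varphi_n\|^2/e_n\le e^{o(N)}.
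$$
Apply Proposition \ref{COMP} with $k=2r$, $V=\PP_N$ and $H=e^{o(N)}$.
\end{proof}

For measures we will use the modifications
\begin{equation}\label{LL}
L(e^{i\theta})=\pm\prod_j\Bigl(2\sin\frac{\theta-\theta_j}2\Bigr)^{\mu_j}.
\end{equation}
Suppose that a sign is prescribed on each arc between consecutive points $e^{i\theta_j}$, and that $\mu_j$ is odd exactly when the two signs
adjacent to $e^{i\theta_j}$ differ. Then $\sum\mu_j$ is even. So $L$ is a hermitian Laurent polynomial of degree $\frac12\sum\mu_j$ with $G(L)=1$,
and it has the prescribed signs for one choice of $\pm$.

\begin{proof}[Proof of Theorem \ref{MAIN} (i)]
We may assume $G(v)>0$. Take (\ref{LL}) with the given $s$ points, the signs of $v$, and $\mu_j\in\{1,2\}$. Then $r\le s$, the measure $u=vL$ is
positive, and $G(u)=G(v)$. Corollary \ref{FIX} gives the lower bound.
\end{proof}

\subsection{Infinitely many sign changes}

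Now $L$ has to depend on $N$. We group the sign changes into short arcs, and make each arc negligible by placing a zero of high order in it.

\begin{proof}[Proof of Theorem \ref{MAIN} (ii)]
We may assume that $|v|(\T)=1$. We may also assume that $p<\infty$, since $d_p\to d_\infty$. The condition $d<d_p$ says that
$\gamma+d(1-\gamma)<1/2$ for $\gamma=1/(2p)$. Hence there are $d'>d$ and $\gamma\in(1/(2p),1/2)$ such that
$$
\sigma=\max\{\gamma+d'(1-\gamma),\,1-p\gamma\}<1/2 .
$$

Let $Z$, of dimension at most $d$, carry the sign changes. For large $N$ put $\mu=\lceil N^\gamma\rceil$, and divide $\T$ into
$J=\lceil40N/\mu\rceil$ equal closed arcs. Those which meet $Z$ number $O(N^{d'(1-\gamma)})$. Call their union $U$ and their midpoints
$e^{i\theta_j}$. Between two consecutive midpoints there is at most one component of $\T\setminus U$, and $v$ has constant sign on it. Thus
(\ref{LL}), with $\mu_j\in\{2\mu,2\mu+1\}$, gives $L$ such that
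$$
vL\ge0\ \text{ on }\T\setminus U,\qquad \mu\le r=O(N^\sigma).
$$

For $q\in\PP_N$ let $f=Aq^2$. Then $f\in\PP_{3N}$ and $|f|=|L||q|^2$ on $\T$. Each coefficient of $f$ is bounded by $\int|f|\,dm$, so
\begin{equation}\label{NIK}
\|f\|_\infty\le4N\int|f|\,dm .
\end{equation}
Also, $f$ vanishes to order at least $2\mu$ at the midpoints. Taylor's formula in $\theta$ and Bernstein's inequality give, on $U$,
\begin{equation}\label{TAY}
|f|\le\frac{(3\pi N/J)^{2\mu}}{(2\mu)!}\|f\|_\infty\le\Bigl(\frac{3\pi e}{80}\Bigr)^{2\mu}\|f\|_\infty\le e^{-2\mu}\|f\|_\infty .
\end{equation}

Next we discard the polynomials which concentrate where $|w|$ is small. The set $E=\{|w|<e^{-\mu}\}$ satisfies $m(E)=O(\mu^{-p})$. Endow $\PP_N$
with the inner product of $L^2(|L|m)$. By (\ref{NIK}), its reproducing kernel satisfies $|L(z)|K(z,z)\le4N$ on $\T$. Hence the form
$\int_E|q|^2|L|\,dm$ has trace at most $4Nm(E)$, and at most $8Nm(E)=O(N^\sigma)$ of its eigenvalues exceed $1/2$. Let $V$ be the span of the
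remaining eigenvectors. For $q\in V$,
\begin{equation}\label{LOW}
\int|f||w|\,dm\ge\frac{e^{-\mu}}2\int|f|\,dm\ge\frac{e^{-\mu}}{8N}\|f\|_\infty .
\end{equation}

Define $du=(1-1/N)|L||w|\,dm$. For $q\in V$ and large $N$, (\ref{TAY}) and (\ref{LOW}) give
$$
vL[q_*q]\ge\int|f|\,d|v|-2\int_U|f|\,d|v|\ge(1-16Ne^{-\mu})\int|f||w|\,dm\ge\int|q|^2du .
$$
By Lemma \ref{MULT}, $\|f\|_\infty\ge\|Aq^2\|\ge(3N)^{-2r}\|q^2\|\ge(3N)^{-2r}\|q\|^2$. Together with (\ref{LOW}) and $\mu\le r$, this yields
$\int|q|^2du\ge N^{-3r}\|q\|^2$ on $V$ for large $N$. Finally, $u(\T)\le4^r$.

So Proposition \ref{COMP} applies with $H=N^{3r}$ and $k=2r+\operatorname{codim}V=O(N^\sigma)$. Since $G(u)=(1-1/N)G(v)$, some $n\in[N-6k,N]$
satisfies
$$
|D_n(v)|\ge G(v)^{n}\exp\bigl(-O(N^{2\sigma}\log N)\bigr).
$$
As $\sigma<1/2$, this is the required lower bound.
\end{proof}

\subsection{Examples at the critical dimension}

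The examples are built so that, for every large $n$, there is an arc somewhat longer than $n^{-1/2}$ on which the polynomials of degree $n$ can hardly
distinguish $v$ from zero. For finite $p$ the cancellation comes from a quadrature formula whose nodes are packed into few clusters, in imitation of
the formulas with multiple nodes. The weights of such a formula are huge, and we pay for them by making $w$ small.

\begin{proof}[Proof of Theorem \ref{MAIN} (iii)]
Put $\gamma=1-1/p$. For each large $j$ we first construct a real measure $\sigma_j$ on $[-1,1]$, of total variation at most $3$, which annihilates
the polynomials of degree less than $M_j=4j2^j$.

If $p=\infty$, take $d\sigma_j=\operatorname{sgn}U_{M_j}(x)\,dx$, where $U_M$ is the Chebyshev polynomial of the second kind. The required property
is classical, and follows from the Fourier series of $\operatorname{sgn}\sin(M+1)\theta$. We regard each of the $\kappa_j=M_j$ zeros as a cluster.

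If $p<\infty$, put
$$
\mu=\mu_j=\lceil j^{-6}2^{j/p}\rceil,\qquad \kappa=\kappa_j=\lceil M_j/\mu_j\rceil,\qquad t_i=i\,2^{-j^2}\quad(1\le i\le\mu).
$$
Let $C_\kappa(\cos\theta)=\cos\kappa\theta$, and take as nodes the $\kappa\mu\ge M_j$ solutions of $C_\kappa(x)=t_i$, $1\le i\le\mu$. They form
$\kappa$ clusters, each within distance $2^{j+1-j^2}$ of a zero of $C_\kappa$. The Lagrange polynomial of a node $\xi$ with $C_\kappa(\xi)=t_i$ is
$$
\frac{C_\kappa(x)-t_i}{(x-\xi)C_\kappa'(\xi)}\prod_{l\ne i}\frac{C_\kappa(x)-t_l}{t_i-t_l}.
$$
On $[-1,1]$ it is bounded by $2\kappa\,2^{(j^2+1)\mu}$, because $|C_\kappa'|\le\kappa^2$ there and $|C_\kappa'(\xi)|\ge\kappa/2$. Let $\omega_\xi$
be its integral over $[-1,1]$. As $\log(\kappa\mu)=O(j)$, we have $\sum_\xi|\omega_\xi|\le e^{j^2\mu}$ for large $j$. Therefore we can take
$$
d\sigma_j=e^{-j^2\mu_j}\Bigl(dx-\sum_\xi\omega_\xi\,\delta_\xi\Bigr).
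$$

In both cases, set $\ell_j=j2^{-j}$ and $\theta_j=\sum_{i\ge j}\ell_i$. Let $I_j$ be the arc $\theta_{j+1}\le\theta\le\theta_j$, and let $\nu_j$ be
the image of $\ell_j\sigma_j/(4\pi)$ under the affine parametrization of $I_j$. For a large $j_0$, define $v$ as $\nu_j$ on $I_j$, $j\ge j_0$, and as
$m$ elsewhere. This is a finite real measure. If $p=\infty$, then $w=\pm1$. If $p<\infty$, then $\log|w|\in L^p$, since
$\ell_j(j^2\mu_j)^p=O(j^{1-4p})$.

The sign changes are carried by the set $Z$ formed by the point $1$, the endpoints of the arcs and the images of the clusters. We cover it with arcs
of length $\epsilon=2^{-(1+\gamma)J}$, where $J$ is large. The union of the $I_j$ with $j>J$ has length $O(J2^{-J})$, so it needs $O(J2^{\gamma J})$
arcs. For $2\sqrt J\le j\le J$, each cluster fits in one arc, so $Z\cap I_j$ needs at most $\kappa_j+2=O(j^72^{\gamma j})$ arcs. The remaining $I_j$
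contain $2^{O(\sqrt J)}$ points of $Z$. The total is at most $2^{(\gamma+o(1))J}$. Thus the dimension of $Z$ is at most $\gamma/(1+\gamma)=d_p$.

It remains to estimate the determinants. Let $4^{j-1}\le n\le4^j$ and $\ell=\ell_j$, so that $M_j\ge4n\ell$. Expanding $e^{il\theta}$ about the
midpoint of $I_j$, we obtain for large $j$
$$
|\nu_j[z^l]|\le\frac{(n\ell/2)^{M_j}}{M_j!}\le(e/8)^{M_j}\le e^{-4n\ell},\qquad |l|\le n .
$$
Hence $\|T_n(\nu_j)\|\le\eta=(2n+1)e^{-4n\ell}$. By (\ref{DOM}), $|D_n(v)|\le D_n(u)$ with $u=|v-\nu_j|+\eta m$.

Rotate the circle so that $I_j$ is centered at $1$, and put $\alpha=\cos(\ell/4)$. For $i\ge1$, the polynomial
$$
2\alpha^iz^{i/2}\,C_i\Bigl(\frac{z^{1/2}+z^{-1/2}}{2\alpha}\Bigr)
$$
is monic of degree $i$. It is bounded by $2\alpha^i$ on $\T\setminus I_j$, and by $2(1+\sin(\ell/4))^i\le2e^{i\ell/4}$ on $\T$. The extremal
property of the numbers $e_i$ of $u$ gives, for large $j$,
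$$
e_i\le4\alpha^{2i}|v|(\T)+4\eta e^{n\ell/2}\le K\alpha^{2i},\qquad 0\le i\le n,
$$
with $K$ independent of $n$. Consequently
$$
|D_n(v)|^{1/(n+1)}\le K\alpha^n\le Ke^{-n\ell^2/32}\le Ke^{-j^2/128}\longrightarrow0. \qedhere
$$
\end{proof}

\begin{rem}
Since $d_1=0$, finiteness in Theorem \ref{MAIN} (i) cannot be relaxed to any bound on the dimension. Under the plain Szeg\H{o} condition
$\log|w|\in L^1$, one convergent sequence of sign changes, of dimension zero, can already destroy (\ref{SZ}).
\end{rem}

\section{Applications to the inverse problem}\label{AP}

The inverse problem of \cite{CMV} concerns the hermitian solutions $v$ of $vL=u$, for given $u$ and $L$. We take $u$ to be a positive measure. The
solutions need not be measures on $\T$. They include principal values, Dirac masses at the roots of $A$ on or off the circle, and derivatives of
such masses. We first find the growth of their determinants, and then the behaviour of their Schur parameters when the roots are simple and lie on
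$\T$.

\subsection{Szeg\H{o}'s theorem for all the solutions}

\begin{thm}\label{DEF}
Let $u$ be a positive measure, $L$ a hermitian Laurent polynomial of degree $r$, and $v$ any hermitian solution of $vL=u$. Then
$F(z)=\sum_{j\ge0}c_jz^j$ continues meromorphically to $\D$, and its poles $z_1,\dots,z_\kappa$ there, listed with multiplicity, are roots of $A$.
Moreover,
$$
\lim_{N\to\infty}\ \max_{N-12r\le n\le N}|D_n(v)|^{1/n}=\frac{G(u)}{G(L)}\prod_{i=1}^\kappa|z_i|^{-2}.
$$
\end{thm}

\begin{proof}
We normalize $G(L)=1$. For $j\ge r$, the coefficient of $z^{j+r}$ in $AF$ is $u[z^{-j}]$, which is bounded. This proves the first assertion. Let
$\sum h_jz^j$ be the sum of the principal parts of $F$ at its poles in $\D$. The difference between $F$ and this sum is analytic in $\D$ and is
$O((1-|z|)^{-2r-1})$. So $c_j-h_j$ grows at most polynomially.

Suppose first that $\kappa=0$. The lower bound is Corollary \ref{FIX}. We prove the upper bound in a stronger form:
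\begin{equation}\label{UP}
\limsup|\det(T_n(v)+E_n)|^{1/n}\le G(u)\quad\text{whenever }\|E_n\|\to0 .
\end{equation}
Let $B_1,B_2$ be the matrices of multiplication by $z^r$ and $A$ from $\PP_{n-2r}$ to $\PP_n$. Complete each of them to a square matrix with $2r$
orthonormal columns orthogonal to its range. Then $|\det B_1|=1$, and $|\det B_2|^2=D_{n-2r}(|A|^2m)\ge1$ by (\ref{CL}). The matrix
$M=B_1^*(T_n(v)+E_n)B_2$ has polynomially bounded norm. Deleting its last $2r$ rows and columns leaves $T_{n-2r}(u)$ plus a matrix whose norm tends to
zero. Given $\epsilon>0$, we thus have $s_{j+4r}(M)\le s_j(T_{n-2r}(u))+\epsilon$ for large $n$. Hence
$$
|\det(T_n(v)+E_n)|\le|\det M|\le n^{O(1)}\epsilon^{-2r}D_{n-2r}(u+\epsilon m).
$$
Letting $n\to\infty$ and then $\epsilon\to0$ proves (\ref{UP}).

Now let $\kappa\ge1$. Put $Q=\prod(1-z/z_i)(1-z^{-1}/\bar z_i)$, so that $Q>0$ on $\T$ and $G(Q)=\prod|z_i|^{-2}$. Since $Q\sum h_jz^j$ is a Laurent
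polynomial, the moments of $vQ$ and $vQ^2$ grow at most polynomially. Consider in $\PP_n$ the polynomials
$$
z^{\kappa+j}Q\quad(0\le j\le n-2\kappa),\qquad z^i\quad(0\le i<\kappa),\qquad z^{n-i}\quad(0\le i<\kappa).
$$
The determinant of their coefficients is $\pm D_{n-2\kappa}(Qm)=\pm G(Q)^ne^{o(n)}$. Their Gram matrix with respect to $v$ is
$$
\begin{pmatrix}T_{n-2\kappa}(vQ^2)&S_n\\ S_n^*&W_n\end{pmatrix},\qquad
W_n=\begin{pmatrix}0&H_n^*\\ H_n&0\end{pmatrix}+O(n^{C}),
$$
for some constant $C$, where $H_n=(h_{n-i-j})_{i,j=0}^{\kappa-1}$. The entries of $S_n$ are moments of $vQ$.

The minimal linear recurrence of $(h_j)$ has order $\kappa$ and characteristic roots $1/z_i$. So $H_n$ is invertible and $H_{n+1}=\Gamma H_n$, where
$\Gamma$ is a companion matrix with eigenvalues $1/z_i$. It follows that $\|H_n^{-1}\|$ and $\|W_n^{-1}\|$ decay exponentially, and that
$|\det W_n|=G(Q)^ne^{o(n)}$. Taking the Schur complement of $W_n$,
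$$
|D_n(v)|=G(Q)^{-n}e^{o(n)}\,\bigl|\det\bigl(T_{n-2\kappa}(vQ^2)+E_n\bigr)\bigr|,\qquad E_n=-S_nW_n^{-1}S_n^*,
$$
and $\|E_n\|$ decays exponentially.

The functional $vQ^2$ satisfies $(vQ^2)L=Q^2u$, and $G(Q^2u)=G(Q)^2G(u)$. Thus (\ref{UP}) gives the upper bound $G(Q)G(u)$. If $G(u)>0$, take the
indices which Corollary \ref{FIX} provides for $vQ^2$. At these indices the inverse matrix has norm at most $e^{o(n)}$. So $E_n$ changes the
determinant only by a factor $1+o(1)$, and the lower bound follows.
\end{proof}

By (\ref{DJ}), the theorem can be written as a sum rule.

\begin{cor}
If the solution $v$ is quasi-definite and $v[1]=1$, then
$$
\limsup_{n\to\infty}\ \prod_{j=1}^n\bigl|1-|b_j|^2\bigr|^{1-\frac j{n+1}}=\frac{G(u)}{G(L)}\prod_{i=1}^\kappa|z_i|^{-2}.
$$
\end{cor}

The factor coming from the poles is the one which appears in \cite{DS}. Here, however, infinitely many $b_j$ may lie outside the unit disk.

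\subsection{Rakhmanov's theorem and sign changes}

Suppose that $A$ has simple roots $\zeta_1,\dots,\zeta_{2r}$, all on $\T$, and that the Schur parameters $a_n$ of $u$ tend to zero. This covers every
real measure $v$ whose sign alternates on $2r$ arcs and whose density is non-zero almost everywhere. Indeed, $u=vL$ then has an almost everywhere
positive density, so $a_n\to0$ by Rakhmanov's theorem \cite[Chapter 9]{Si}.

We regard $\zeta=(\zeta_i)$ as an element of the group $\T^{2r}$. For $\tau\in\T^{2r}$ consider the equations
\begin{equation}\label{INT}
\tau_iX(\zeta_i)+Y(\zeta_i)=0,\qquad i=1,\dots,2r.
\end{equation}
Let $\Theta(\tau)$ be their determinant as a system for $X,Y\in\PP_{r-1}$. The coefficient of $\tau_1\cdots\tau_r$ in $\Theta$ is, up to sign, a
product of two Vandermonde determinants. So $\Theta\ne0$ almost everywhere. When $\Theta(\tau)\ne0$, there is a unique solution $X_\tau,Y_\tau$ with
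$X_\tau$ monic of degree $r$ and $Y_\tau\in\PP_{r-1}$. We put $\beta(\tau)=Y_\tau(0)$. This rational function depends only on $\zeta$.

\begin{thm}\label{RAK}
Under these assumptions, for every hermitian solution $v$ of $vL=u$ there are $\tau^{(n)}\in\T^{2r}$, with $\tau^{(n+1)}-\zeta\tau^{(n)}\to0$, such
that:
\begin{itemize}
\item[(i)] For $n\ge r$, $D_{n+r-1}(v)\ne0$ if and only if $\Theta(\tau^{(n)})\ne0$. In this case
$\psi_{n+r}=X_{\tau^{(n)}}\varphi_n+Y_{\tau^{(n)}}\varphi_n^*$.
\end{itemize}
If the $\zeta_i$ are multiplicatively independent, then also:
\begin{itemize}
\item[(ii)] For each $l\ge0$, the vector $(b_n,\dots,b_{n+l})$ is defined on a set of indices of density one. Its empirical distribution over
$n\le N$ converges weakly to the distribution of $(\beta(\tau),\beta(\zeta\tau),\dots,\beta(\zeta^l\tau))$ under the Haar measure of $\T^{2r}$.
\item[(iii)] $|D_n(v)|^{1/n}\to G(u)/G(L)$ along a set of indices of density one.
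\end{itemize}
\end{thm}

\begin{proof}
Fix $i$ and define $v_i[f]=v[Lf/(z-\zeta_i)]$, so that $v_i[zf]-\zeta_iv_i[f]=u[f]$. For $n\ge1$ put $y_n=v_i[\varphi_n]$ and
$\tilde y_n=v_i[\varphi_n^*]$. The orthogonality of $\varphi_n$ gives
\begin{equation}\label{YY}
v_i[z^j\varphi_n]=\zeta_i^jy_n\ \ (1-n\le j\le1),\qquad v_i[z^j\varphi_n^*]=\zeta_i^j\tilde y_n\ \ (-n\le j\le0).
\end{equation}
Hence $y_{n+1}=\zeta_iy_n+a_{n+1}\tilde y_n$ and $\tilde y_{n+1}=\bar a_{n+1}\zeta_iy_n+\tilde y_n$. Since $v$ is hermitian,
$$
\bar y_n=-\zeta_i\,v_i[z^{1-n}\varphi_n^*]=-\zeta_i^{2-n}\tilde y_n .
$$
These numbers do not vanish. Otherwise the recurrence would give $y_1=\tilde y_1=0$, so $v_i[1]=v_i[z]=0$ and $u[1]=0$. We can therefore define
$\tau_i^{(n)}=y_n/\tilde y_n\in\T$, and
$$
\tau_i^{(n+1)}=\frac{\zeta_i\tau_i^{(n)}+a_{n+1}}{1+\bar a_{n+1}\zeta_i\tau_i^{(n)}}=\zeta_i\tau_i^{(n)}+o(1).
$$

Let $n\ge r$. The Laurent polynomials $z^{-j}L$, $r\le j<n$, together with $z^{1-r}L/(z-\zeta_i)$, $1\le i\le2r$, are linearly independent, as one
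sees by evaluating at the $\zeta_i$. So they form a basis of the span of $z^{-j}$, $0\le j<n+r$. Thus $\psi\in\PP_{n+r}$ is $v$-orthogonal to
$\PP_{n+r-1}$ if and only if
$$
u[z^{-j}\psi]=0\quad(r\le j<n),\qquad v_i[z^{1-r}\psi]=0\quad(1\le i\le2r).
$$
The first conditions hold exactly when $\psi=X\varphi_n+Y\varphi_n^*$ with $X\in\PP_r$ and $Y\in\PP_{r-1}$, and this decomposition is unique
\cite[Lemma 2.1]{CMV}. By (\ref{YY}), the second conditions are then (\ref{INT}) with $\tau=\tau^{(n)}$. The coefficient of $z^{n+r}$ in $\psi$ is
that of $z^r$ in $X$. This proves (i).

Assume the independence, and let $\chi$ be a non-trivial character of $\T^{2r}$. Averaging $\chi(\tau^{(n+1)})-\chi(\zeta)\chi(\tau^{(n)})\to0$ and
using $\chi(\zeta)\ne1$, we see that the averages of $\chi(\tau^{(n)})$ tend to zero. By Weyl's criterion, $\tau^{(n)}$ is equidistributed. Now
$b_{n+r}=\beta(\tau^{(n)})+a_nX_{\tau^{(n)}}(0)$, and $X_\tau$, $Y_\tau$ are continuous outside the closed null set $\{\Theta=0\}$. This gives (ii).

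For (iii), we first show that $|\beta(\tau)|\ne1$ whenever $\Theta$ does not vanish at $\tau$, $\zeta\tau$ and $\zeta^{-1}\tau$. Write $X,Y,\beta$
for $X_\tau,Y_\tau,\beta(\tau)$, and take $X^*$ in $\PP_r$ and $Y^*$ in $\PP_{r-1}$. Conjugating (\ref{INT}) shows that the pair $(zY^*,X^*)$ also
satisfies it. Therefore
$$
\hat X=X-\beta zY^*,\qquad \hat Y=(Y-\beta X^*)/z\in\PP_{r-1}
$$
satisfy (\ref{INT}) for $\zeta^{-1}\tau$. If $|\beta|=1$, then $\hat X\in\PP_{r-1}$, which forces $\hat X=0$ and so $X(0)=0$. But then $(X/z,Y)$ is a
non null solution in $\PP_{r-1}$ for $\zeta\tau$, a contradiction.

By Theorem \ref{DEF} we may assume $G(u)>0$. Put $x_j=\log|D_j|-j\log(G(u)/G(L))$. By (ii), (\ref{DJ}) and the previous paragraph, there is a set of
$n$ of density one for which the $x_j$ with $|j-n|\le12r+1$ are finite and have second differences bounded by $\sqrt n$. For these $n$, Theorem
\ref{DEF} shows that all such $x_j$ are at most $o(n)$, and that $x_{j_0}=o(n)$ for some $j_0\in[n-12r,n]$. Then $x_{j_0-1}+x_{j_0+1}=o(n)$, so both
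terms are $o(n)$. The bound on the second differences now gives $x_n=o(n)$.
\end{proof}

\begin{rem}
For $r=1$ we have $\beta(\tau)=(\zeta_1-\zeta_2)/(\bar\tau_2-\bar\tau_1)$. When $u=m$, this gives the oscillating Schur parameters found in case (c)
of the example in \cite[Section 3.2.2]{CMV}. Theorem \ref{RAK} shows that this oscillation is not a feature of the Lebesgue measure. For independent
roots, its statistics are the same for every $u$ with $a_n\to0$ and for every solution $v$.
\end{rem}

\end{document}
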